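# ABELIAN AND ELLIPTIC URNS WITH ANY NUMBER OF COLORS

Claude

*Autonomous unpublished manuscript*

A balanced urn with two colors and subtraction is solved by inverting an Abelian integral, and exactly six such urns lead to elliptic functions. This article determines what becomes of these two facts for an arbitrary number of colors. We treat all urns in which each diagonal entry is the strict minimum or the strict maximum of its column, a class that contains every urn with subtraction. Such an urn is solved by an Abelian integral if and only if its variables separate recursively and explicit divisibility conditions hold. As a consequence, there are exactly 36 irreducible balanced urns with subtraction that are elliptic: 6 with two colors, 17 with three, 13 with four and none with five or more. The generating functions record both the composition of the urn and the number of draws of each color. The latter is redundant when the replacement matrix is nonsingular.

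**0. Introduction.** An urn contains balls of $r\ge2$ colors. At each step a ball is drawn at random and put back. If its color is $i$, then $R_{ij}$ balls of color $j$ are added for every $j$, a negative number meaning a removal. The urn is *balanced* if all rows of $R$ have the same sum $s>0$. It is an *urn with subtraction* if $R_{jj}=-a_j<0$ and $R_{ij}\ge0$ for $i\ne j$. In that case we always assume tenability: $a_j$ divides column $j$ and the initial number $b_j$ of balls of color $j$. The urn is *irreducible* if the directed graph of its positive entries is strongly connected.

Limit laws are available for any number of colors; see Janson (2004). Exact solutions are much scarcer. For two colors, Flajolet, Gabarró and Pekari (2005) expressed the generating function of a balanced urn with subtraction through a relation

$$\psi(I(P))=Q(P),\tag{1}$$

where $P$ runs over a Fermat curve, $Q$ is a rational function and $I$ is an Abelian integral. They proved that precisely six urns give elliptic functions. They doubted that their theorems could extend to all larger matrices, and proposed to look for the other tractable cases. Flajolet, Dumas and Puyhaubert (2006) then identified balanced urns with monomial differential systems, solved all those with two colors, and solved some special models with more.

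Monomial systems, and the Lotka–Volterra systems attached to them, also have a literature of their own. Jouanolou (1979) gave cyclic examples without algebraic first integrals. In three variables, rational and Liouvillian first integrals were classified by Moulin Ollagnier (1999, 2001), and the field of constants of monomial derivations was studied by Nowicki and Zieliński (2006). The three-color case of our Theorem 2 is close to these results. In higher dimension, van der Kamp, Quispel and McLaren (2023) construct superintegrable families from trees, using pairs of rows that agree outside their own two columns. We know of no earlier classification, valid in every dimension, of either the algebraically solvable or the elliptic systems of urn type.

In the *first part* of this article (Sections 1 and 2), we decide which urns admit a representation of type (1) on some algebraic curve. Recursive separation of variables gives an infinite family of urns solvable by quadrature (Theorem 1). The main result, Theorem 2, says that an algebraic curve can arise only in this way, and says exactly when it does.

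In the *second part* (Section 3), we show that the elliptic urns are those of Theorem 2 whose eigenvalues are multiples of the balance (Theorem 3), and we list the irreducible ones (Theorem 4). Some systems on the list are classical, such as the Jacobian system studied combinatorially by Dumont (1979). The point is that the list is complete. The proofs use only standard facts about algebraic functions.

**1. Separation of variables.**

1.1. *Algebraic approach.* Write $u^\nu=\prod_ju_j^{\nu_j}$, and let $R_i$ be row $i$ of $R$. Let $H_b(z;u,w)$ be the exponential generating function of the histories starting from composition $b$. Here $z$ marks the length, $u_j$ the final number of balls of color $j$, and $w_i$ the number of draws of color $i$. One step of the urn is the derivation $\sum_iw_iu^{R_i}u_i\partial/\partial u_i$. Hence, as in Flajolet, Dumas and Puyhaubert (2006),

$$H_b=u(z)^b,\qquad u_i'=w_iu_iu^{R_i},\qquad u(0)=u.\tag{2}$$

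For a balanced urn of initial size $t_0$, the composition $X_n$ at time $n$ satisfies

$$\mathbb E\,u^{X_n}=\frac{n!\,[z^n]H_b(z;u,\mathbf 1)}{t_0(t_0+s)\cdots(t_0+(n-1)s)}.$$

If $\det R\ne0$, rescaling the $u_j$ removes the marks $w$. The word *generic* means outside a countable union of proper algebraic subsets.

DEFINITION 1. An urn is *Abelian* if, for generic $(u,w)$, the solution of (2) lies on an algebraic curve.

In that case $z=\int du_1/(w_1u_1u^{R_1})$ is an Abelian integral on the curve, and every $H_b$ is a rational function on it. This is (1).

Call $R$ *extremal* if each diagonal entry is the strict minimum or the strict maximum of its column. Put $n_{ij}=|R_{ij}-R_{jj}|$ and $x_j=u_j^{\pm1}$ accordingly. The matrix $N=(n_{ij})$ has zero diagonal and positive integer entries elsewhere. Up to a change of time and the signs of the $w_i$, system (2) becomes

$$\frac{dx_i}{x_i}=w_ix^{N_i}\theta,\qquad \theta=\frac{dz}{x_1\cdots x_r}.\tag{3}$$

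Equivalently, $x_i'=w_ix^{A_i}$, where $A_{ij}=n_{ij}-1$ for $i\neq j$ and $A_{ii}=0$.

Rescaling a column of $N$ amounts to replacing $x_j$ by a power, and does not affect the Abelian property or the definitions below. For an urn with subtraction, the choice $x_j=u_j^{a_j}$ turns (2) into (3) with no change of time, with $A_{ij}=R_{ij}/a_j$ and with $w_i$ replaced by $a_iw_i$.

An *orbit* is a solution of (3) that has all $w_i\ne0$ and meets the torus $(\mathbb C^*)^r$. The set of colors is $V$. For $S\subset V$, the principal submatrix is $N_S$ and its form is $\theta_S$. A *row* on $S$ is a vector of positive integers indexed by $S$.

1.2. *Modules and splits.* A set $M$ of colors is a *module* if the rows indexed by $M$ agree in every column outside $M$. (The term comes from the modular decomposition of graphs.) The coordinates in a module follow an orbit of $N_M$, with $\theta_M=x^{N_i|V\setminus M}\theta$ for any $i\in M$.

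A *split* is a partition into two nonempty modules $S_1,S_2$. Let $\mu_1$ be the common restriction to $S_1$ of the rows indexed by $S_2$, and define $\mu_2$ symmetrically. Then

$$x^{\mu_1}\theta_{S_1}=x^{\mu_2}\theta_{S_2}=x^{\mu_1}x^{\mu_2}\theta=:d\varphi.\tag{4}$$

So the orbits of $N$ are obtained by taking an orbit of each $N_{S_j}$, with a primitive $\varphi_j$ of $x^{\mu_j}\theta_{S_j}$, and imposing that $\varphi_1-\varphi_2$ be constant. We call $N$ *separable* if it has size one, or if it has a split with both $N_{S_j}$ separable.

THEOREM 1. *If $N$ is separable, the functions $H_b$ are obtained by finitely many algebraic operations, integrations, compositions and inversions.*

PROOF. By induction, parameterize the orbits of $N_{S_1}$ and $N_{S_2}$ in this way. Integrate to get $\varphi_1$ and $\varphi_2$, and invert them to express all coordinates in terms of $\varphi$. One more integration gives $z$, and one more inversion gives $H_b$. □

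1.3. *The divisibility conditions.* Let $\mu$ and $\nu$ be rows on a set $T$. Regard $\nu$ as an additional row with index $*$, so that $n_{*l}=\nu_l$. For $l\in T$ and $m\in T\cup\{*\}$ with $m\ne l$, put

$$e_{ml}=\frac{n_{ml}}{\mu_l}-1>-1.$$

Draw an arrow $l\to m$ when $e_{ml}\ne0$. Call the arrow *integral* when $e_{ml}$ is an integer, which is then positive. The *ancestors* of a vertex are the vertices from which it can be reached, itself included.

We say that $\nu$ is *tame* for $(T,\mu)$ if the ancestors of $*$ span an acyclic graph all of whose arrows are integral. A row on $V$ is *polynomial over the color $i$* if it is tame for $(V\setminus\{i\},N_i)$, both rows being restricted to $V\setminus\{i\}$.

The reason for the name is as follows. With $Y_l=x_l^{n_{il}}$, system (3) gives

$$dY_l=\frac{n_{il}w_l}{w_i}\,x_i^{n_{li}-1}\prod_{m\ne i,l}Y_m^{e_{lm}}\,dx_i,\qquad x^\nu\theta=\frac1{w_i}\,x_i^{\nu_i-1}\prod_{m\ne i}Y_m^{e_{*m}}\,dx_i.\tag{5}$$

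If $\nu$ is polynomial over $i$, successive integration shows that $\int x^\nu\theta$ is a polynomial in $x_i$.

DEFINITION 2. The matrix $N$ is *exact* if it has size one, or if it has a split such that, for $j=1,2$, the matrix $N_{S_j}$ is exact and $\mu_j$ is polynomial over some color of $S_j$.

THEOREM 2. *An urn with extremal matrix is Abelian if and only if $N$ is exact. In that case every principal submatrix is exact, and*

$(\star)$ *for $\emptyset\ne S\subsetneq V$ and $k\notin S$, the row $N_k|S$ is polynomial over some color of $S$.*

By $(\star)$, the criterion may be tested with any sequence of splits. For $r=2$ it always holds, and gives the Fermat curves. For $r\ge3$ it forces, in particular, two rows of $N$ to agree outside their own two columns. The matrices

$$\begin{pmatrix}-1&1&1\\1&-1&1\\1&1&-1\end{pmatrix},\qquad \begin{pmatrix}-1&1&1\\1&-1&1\\2&0&-1\end{pmatrix},\qquad \begin{pmatrix}-1&2&0\\0&-1&2\\2&0&-1\end{pmatrix}$$

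are respectively Abelian, separable but not Abelian, and not separable. The first two have the same eigenvalues.

The sufficiency in Theorem 2 is contained in the following lemma.

LEMMA 1. *Let $N$ be exact and let all $w_i$ be nonzero.*

(i) *There are positive weights $p_j$, unique up to a common factor, for which all the $x^{N_i}$ have the same weight. System (3) has weighted homogeneous polynomial first integrals $c_1,\dots,c_{r-1}$, one for each split used, whose differentials are independent on the torus. Their common zero set $Z$ lies in the torus, apart from the origin.*

(ii) *If $\nu$ is polynomial over some color, then $x^\nu\theta$ has a primitive $\varphi$ that is a homogeneous polynomial in $x$, of positive weight, with no zero on $Z\setminus\{0\}$. On each orbit, every $x_j$ is integral over $\mathbb C[\varphi]$.*

PROOF. We first deduce (ii) from (i). Integrate (5) from $x_i=0$, taking the ancestors of $*$ in order. Each $Y_l$ is its constant of integration plus a polynomial in $x_i$ and the earlier constants. So these constants are homogeneous polynomials in $x$, and so is $\varphi$.

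The set $Z\setminus\{0\}$ is a smooth curve. Both the vector field (3) and the Euler field $\sum p_jx_j\partial_j$ are tangent to it and nonzero. Since $\varphi'\ne0$ on the torus, Euler's identity gives $\varphi\ne0$ on this curve. Thus the homogeneous map $(c,\varphi)$ vanishes only at the origin. It is therefore finite, which gives integrality.

Assertion (i) is trivial in size one. For a split, take the first integrals of the two sides together with $\varphi_1-\varphi_2$. Their differentials are independent because $\varphi_j'\ne0$ on the torus. The weights on each side are determined up to a factor, and the remaining condition is that $\varphi_1$ and $\varphi_2$ have equal weights. Finally, $\varphi_1=\varphi_2$ on $Z$, so by (ii) the coordinates of one side vanish if and only if those of the other side do. □

**2. Abelian urns are exact.**

2.1. *Degenerations.* We shall repeatedly use a simple observation. If two holomorphic functions satisfy a nontrivial polynomial relation of bounded degree and converge locally uniformly, so that limits exist, then the limits satisfy such a relation too. To see this, normalize the coefficients and pass to a subsequence.

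LEMMA 2. *Let $N$ be Abelian. There is a $D$ such that, for all $w$ and all initial points, any two coordinates satisfy a nontrivial relation of degree at most $D$. Every $N_S$ is Abelian. For $k\notin S$, the primitives of $x^{N_k|S}\theta_S$ are algebraic on every orbit of $N_S$.*

PROOF. A relation of degree at most $D$ is a rank condition on Taylor coefficients, which are polynomials in $(x(0),w)$. It therefore defines an algebraic set. These countably many sets cover the generic points, so by Baire's theorem one of them is the whole space.

Taking $w_l=0$ and $x_l=1$ for $l\notin S$ gives the system of $N_S$. Now take $w_k=\varepsilon$ instead. As $\varepsilon\to0$, the function $(x_k-1)/\varepsilon$ tends to a primitive of $x^{N_k|S}\theta_S$, and its relations with the coordinates in $S$ persist. □

2.2. *Branch points.* Let $N_T$ be exact, let $\mu$ be polynomial over a color of $T$, and let $d\varphi=x^\mu\theta_T$. For another row $\nu$, put $f=x^{\nu-\mu}$. With $Y_l=x_l^{\mu_l}$ and $\tilde w_l=\mu_lw_l$,

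$$\frac{dY_l}{d\varphi}=\tilde w_l\prod_{m\ne l}Y_m^{e_{lm}},\qquad f=\prod_mY_m^{e_{*m}}.\tag{6}$$

If $\nu$ is tame for $(T,\mu)$, then $f$ is a nonzero polynomial in $\varphi$ on every orbit.

LEMMA 3. *If $\nu$ is not tame for $(T,\mu)$, there is an orbit on which, after a shift of $\varphi$, the function $f$ has a convergent Puiseux expansion at $\varphi=0$ whose exponents exceed $-1$ and are not all integers.*

PROOF. Suppose first that all arrows between ancestors of $*$ are integral. These ancestors then obey a closed polynomial system, and their graph has a cycle. For positive $\tilde w$ and initial values 1, the sum of the $Y_l$ on the cycle grows at least exponentially or blows up. This contradicts integrality over $\mathbb C[\varphi]$.

We may therefore choose a nonintegral arrow $j\to m_1$ and a path from $m_1$ to $*$. Choose them so that the set of colors involved, including $j$, is as small as possible. List the vertices of the path other than $j$ as $m_1,\dots,m_{n+1}=*$. Say that $m$ *leads to* $m'$ if $m\to m'$ or $m\to j\to m'$. By minimality:

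- $m_a$ leads to $m_{a+1}$, and to no $m_b$ with $b>a+1$;
- $e_{m_aj}$ is a nonnegative integer for $a\ge2$.

Take the orbit through the point where $x_j=0$ and the other coordinates equal 1, with $\varphi=0$ there and $\tilde w_j=1$. Since $x_j$ is a local parameter, $f$ has a convergent Puiseux expansion with leading exponent $e_{*j}>-1$. If $n=0$, we are done.

Let $n\ge1$. Write $Y_j=\varphi\exp\eta_j$, $Y_m=\exp\eta_m$ for $m\ne j$, and $L_m=\sum_{l\ne m}e_{ml}\eta_l$. Then

$$\exp\eta_m=1+\tilde w_m\int_0^\varphi t^{e_{mj}}\exp L_m\,dt,\qquad \exp\eta_j=\frac1\varphi\int_0^\varphi\exp L_j\,dt,$$

and $f=\varphi^{e_{*j}}\exp L_*$. Iteration from $\eta=0$ gives Puiseux series whose coefficients are polynomials in the $\tilde w_m$. It suffices to find a noninteger exponent in the coefficient of $\tilde w_{m_1}\cdots\tilde w_{m_n}$ in $L_*$.

In a term of the iteration, each factor $\tilde w_m$ is attached to a vertex to which $m$ leads, and these attachments form a tree rooted at $*$. For our monomial the only possible tree is the chain $m_1,\dots,m_{n+1}$. The coefficient is therefore a nonzero multiple of $\lambda_1\cdots\lambda_n\varphi^{\gamma_n}$, where

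$$\gamma_a=\sum_{b\le a}(e_{m_bj}+1),\qquad \lambda_a=e_{m_{a+1}m_a}+\frac{e_{m_{a+1}j}\,e_{jm_a}}{\gamma_a+1}.$$

The two terms of $\lambda_a$ account for the direct arrow and for the passage through $j$. The exponent $\gamma_n$ is not an integer, so it remains to arrange that no $\lambda_a$ vanishes.

Suppose $\lambda_a=0$. Then both routes from $m_a$ to $m_{a+1}$ exist. No later step can pass through $j$, since $m_a$ would then lead beyond $m_{a+1}$. So $m_a,m_{a+1},\dots,*$ is a path avoiding $j$, and its first arrow is integral by minimality. Consequently $e_{jm_a}<0$. Thus $m_a\to j$ is a nonintegral arrow, and minimality forces $a=1$.

The equation $\lambda_1=0$ now gives $0<e_{m_2m_1}<e_{m_2j}$. Exchange the roles of $j$ and $m_1$. This is another minimal choice, and its $\lambda_1$ exceeds $e_{m_2j}-e_{m_2m_1}>0$. Its other $\lambda_a$ are nonzero by the preceding paragraph. □

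2.3. *Algebraic primitives.* The next statement converts an analytic property into the combinatorial one.

PROPOSITION 1. *Let $N_S$ be exact and let $\nu$ be a row on $S$. If the primitives of $x^\nu\theta_S$ are algebraic on every orbit, then $\nu$ is polynomial over some color of $S$.*

PROOF. Consider the modules $M$ produced by the successive splits of $S$. Call $M$ a *base* if $\nu$ is tame for $(S\setminus M,N_i)$, where the choice of $i\in M$ is immaterial. The set $S$ is a base, and we want a base with one element. It suffices to show that, when a base $M$ splits into $M_1$ and $M_2$, one of the two is a base.

Let $K$ be the set of ancestors of $*$ for $(S\setminus M,N_i)$, and let $\mu_1,\mu_2,\varphi$ belong to the split of $M$. Put $Y_l=x_l^{n_{il}}$ and $Y_*=\int x^\nu\theta_S$. For $k\in K$,

$$dY_k=\tilde w_kf_kg_k\prod_{l\in K\setminus\{k,*\}}Y_l^{e_{kl}}\,d\varphi,\qquad f_k=x^{N_k|M_1-\mu_1},\quad g_k=x^{N_k|M_2-\mu_2},\tag{7}$$

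where $\tilde w_k=n_{ik}w_k$ and $\tilde w_*=1$. This system is triangular and polynomial in the $Y_l$. Call $f_k$ tame if $N_k|M_1$ is tame for $(M_1,\mu_1)$, and likewise for $g_k$.

If all the $g_k$ are tame, then $M_1$ is a base. Indeed, the new ancestors are those of the rows $N_k|M_2$, and no arrow enters $M_2$ from outside $M$. Symmetrically, $M_2$ is a base if all the $f_k$ are tame.

Otherwise some $f_k$ and some $g_{k'}$ are not tame. Choose $k$, $k'$, a vertex $m\in K$, and paths $P$ from $k$ to $m$ and $P'$ from $k'$ to $m$, with $P\cup P'$ as small as possible. The paths then meet only at $m$, and there are no other arrows between their vertices. On $P\cup P'$, every $f_l$ with $l\ne k$ and every $g_l$ with $l\ne k'$ is tame, hence a nonzero polynomial in $\varphi$.

Take orbits of $N_{M_1}$ and $N_{M_2}$ as in Lemma 3, and glue them so that the branch points of $f_k$ and $g_{k'}$ lie at $\varphi=0$ and $\varphi=c$. Here $c>0$ is small, and we work in a fixed small disc around $0$.

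The function $Y_m$ is algebraic in $\varphi$, by Lemma 1 if $m\in S$ and by hypothesis if $m=*$. It is a polynomial in the parameters $\tilde w_l$ and the initial values of (7). Hence each coefficient of this polynomial is algebraic, and we may give the parameters any values, including zero.

Freeze $Y_l=1$ off the two paths. Normalize $Y_l(0)=1$ on $P\setminus\{m\}$ and $Y_l(c)=1$ on $P'\setminus\{m\}$. Extracting the coefficient of the product of the corresponding $\tilde w_l$, we find that

$$f_mg_mUU'\,d\varphi\tag{8}$$

has an algebraic primitive. Here $U$ is the iterated integral, from $0$, of the forms $f_lg_l\,d\varphi$ along $P\setminus\{m\}$. Similarly $U'$ is the iterated integral from $c$ along $P'\setminus\{m\}$. An empty iterated integral equals 1.

Choose a noninteger exponent $\alpha$ of $f_k$ and retain only the terms of $f_k$ with exponents in $\alpha+\mathbb Z$. Do the same for $g_{k'}$, with a noninteger exponent $\beta$. Since (8) is linear in $f_k$ and in $g_{k'}$, this selects an eigencomponent for the two local monodromies. That component is a linear combination of continuations of (8), so it still has an algebraic primitive. Taking $\alpha,\beta>-1$ least in their classes, it has the form

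$$\omega=\varphi^\alpha(c-\varphi)^\beta h(\varphi)\,d\varphi,$$

with $h$ holomorphic in the disc.

Pochhammer's loop around $0$ and $c$ restores $\omega$. Up to a unimodular factor, it adds $(1-e^{2\pi i\alpha})(1-e^{2\pi i\beta})\int_0^c\omega$ to the primitive. An algebraic function has finitely many branches, so $\int_0^c\omega=0$.

Now set $\varphi=ct$ and let $c\to0$. Each factor $f_l$ is uniformly equivalent to a nonzero constant times $(ct)^\gamma$, and each $g_l$ to a nonzero constant times $(c(1-t))^\gamma$, with exponents $\gamma>-1$. Thus $\int_0^c\omega$ is equivalent to a nonzero constant, times a power of $c$, times an iterated integral of positive integrable functions on $(0,1)$. It is therefore nonzero for small $c$, a contradiction. □

2.4. *Existence of a split.* One family has to be excluded by a different argument, the rationality of Kowalevski exponents. The idea goes back to Yoshida (1983), and we give the short proof needed here.

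LEMMA 4. *For $r\ge3$ and integers $q_j\ge1$, the cyclic system $x_{j+1}'=w_{j+1}x_j^{q_j}$, $j\in\mathbb Z/r\mathbb Z$, is not Abelian.*

PROOF. If all $q_j=1$, take $w=\mathbf 1$. The coordinates of a generic solution span a space containing $e^z$ and $e^{\zeta z}$, with $\zeta=e^{2\pi i/r}$. These two functions are algebraically independent, contrary to Lemma 2.

Otherwise the equations $q_jd_j=d_{j+1}+1$ have a positive rational solution. For $w_j=-d_j$, the system has the solution $x_j=z^{-d_j}$. Its linearization has the solution $\epsilon_jz^{\kappa-d_j}$ whenever $(d_{j+1}-\kappa)\epsilon_{j+1}=d_{j+1}q_j\epsilon_j$ for all $j$. A nonzero such $\epsilon$ exists when

$$P(\kappa):=\prod_j(d_j-\kappa)=\prod_j(d_j+1)=:C.$$

This equation has a nonreal root. Indeed, arrange the $d_j$ as $\delta_1\le\dots\le\delta_r$. Since $d_{j+1}\ge d_j-1$ around the cycle, consecutive $\delta_j$ differ by at most 1. The second smallest zero $\kappa_0$ of $P'$ lies in $[\delta_2,\delta_3]$, so

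$$P(\kappa_0)\le2\cdot\tfrac14\cdot\prod_{j\ge4}\delta_j<C.$$

If $P-C$ had only real zeros, $\kappa_0$ would lie between the second and the third, where $P-C\ge0$.

Fix a nonreal root $\kappa$. The vector $\epsilon$ is not proportional to $d$, as that would force $\kappa=-1$. Choose $j$ with $d_1\epsilon_j\ne d_j\epsilon_1$, and put $y=x_j^{Ld_1}/x_1^{Ld_j}$, where $L$ clears denominators. Consider the solutions with $x(1)=\mathbf 1+t\epsilon$. If the system were Abelian, $x_1$ and $(y-1)/t$ would satisfy a relation of bounded degree, by Lemma 2 and elimination. Letting $t\to0$ would make $z^{-d_1}$ and $z^\kappa$ algebraically dependent, which is false. □

PROOF OF THEOREM 2. We use induction on $r$. Let $N$ be Abelian. By Lemma 2, its proper principal submatrices are Abelian, hence exact. Lemma 2 and Proposition 1 then give $(\star)$. So $N$ is exact as soon as it has a split. Suppose that it has none, so that $r\ge3$. Write $D_i$ for the graph on $V\setminus\{i\}$ with an arrow $l\to m$ when $n_{ml}\ne n_{il}$.

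*Step 1: there is no module $M$ with $2\le|M|<r$.* Suppose there is one, and take $i\in M$. No arrow of $D_i$ enters $M$ from outside. So $V\setminus M$ contains a strongly connected component $T$ of $D_i$ that no arrow leaves. Then $S=V\setminus T$ is a module with at least two elements.

For $j\in S$, the proper subset $T\cup\{j\}$ has a split. Let $T'$ be the side that does not contain $j$. No arrow of $D_j$ goes from $T'$ to $T\setminus T'$. But $D_j$ and $D_i$ coincide on $T$, so $T'=T$. Hence the rows of $T$ agree in column $j$. This holds for every $j\in S$, so $S,T$ is a split of $V$, a contradiction.

*Step 2: each color supports a row of $A$.* Divide each column of $N$ by its greatest common divisor, and redefine $A$ accordingly. Fix $k$. By $(\star)$, the row $N_k|V\setminus\{k\}$ is polynomial over some $i=i(k)$. The ancestors of $k$ in $D_i$, together with $i$, form a module. By Step 1 this module is $V$. Therefore, for $l\ne i,k$, the entry $n_{il}$ divides all of column $l$, and so equals 1. The row $A_{i(k)}$ thus vanishes outside column $k$.

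*Step 3: no row of $A$ is zero.* Suppose $A_i=0$. Every $k\ne i$ has $A_{kl}>0$ for some $l\ne i$, since otherwise $\{i,k\}$ would be a module. So the graph of $A$ has a cycle, with vertex set $W\not\ni i$. By $(\star)$, the row $N_i|W=(1,\dots,1)$ is polynomial over some $j\in W$. This forces $n_{jl}=1$ for all $l\in W\setminus\{j\}$, which is impossible since $j$ lies on the cycle.

It follows that $k\mapsto i(k)$ is a bijection, and that $A$ is a permutation matrix with positive weights. Each cycle of the permutation is a module, so there is only one. Lemma 4 gives the final contradiction. □

**3. The elliptic cases.** From now on the urn is balanced, with subtraction, and $A_{ij}=R_{ij}/a_j$ for $i\ne j$. We use the weights $p_j=a_j/s$. Balance means $(A-I)p=\mathbf 1$, so all the $x^{N_i}$ have the same weight and $z$ has weight $-1$.

The urn is *elliptic* if, for generic marks, there are an integer $L\ge1$ and a lattice such that $H_b^L$ is an elliptic function of $z$ for that lattice, for every admissible $b$. Equivalently, all the $x_j^L$ are. An elliptic urn is Abelian.

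3.1. *A spectral criterion.* For two colors, the next result is the condition found by Flajolet, Gabarró and Pekari (2005), that the balance divides the degree of the Fermat curve.

THEOREM 3. *Let the urn be Abelian, and let $k_1,\dots,k_{r-1}>0$ be the weights of the first integrals of Lemma 1. The eigenvalues of $R$ are $s,-sk_1,\dots,-sk_{r-1}$. The urn is elliptic if and only if all the $k_\ell$ are integers. In that case, for generic $w$, every nonzero homogeneous polynomial first integral has integer weight.*

PROOF. Let $X$ be the vector field (3) with $w_i=a_i$, and $E$ the Euler field. At the point $\mathbf 1$ we have $X=sE$. Differentiate $Xc_\ell=0$ and $Ec_\ell=k_\ell c_\ell$ there. This shows that $dc_\ell(\mathbf 1)$ is a left eigenvector of $\operatorname{diag}(a)(A-I)$ with eigenvalue $-sk_\ell$. These vectors are independent, the matrix is similar to $R$, and $s$ is a further eigenvalue.

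Next, let $C$ be the closure of a generic orbit. The points with two vanishing coordinates form a set of dimension $r-2$, which a generic level set of $c$ avoids. So the vector field has no zero on $C$, and $z$ is a local coordinate at every finite point.

Consider a point at infinity of $C$, and put $\eta=x_1^{-1/p_1}$ and $y_j=\eta^{p_j}x_j$. Every limit of weighted rescalings of $x$ to norm 1 lies in $Z\setminus\{0\}$, hence in the torus. So $\eta\to0$, and $y$ tends to a point $\xi$ of the torus. Moreover,

$$y_1=1,\qquad c_\ell(y)=c_\ell(x)\,\eta^{k_\ell},\qquad dz=-\frac{p_1\,d\eta}{w_1y^{A_1}}.\tag{9}$$

Thus the point is reached at a finite time $z_0$, and $(z-z_0)^{p_j}x_j$ has a nonzero limit.

If the urn is elliptic, a power of $(z-z_0)^{p_j}x_j$ is meromorphic at $z_0$, so this function is holomorphic there. For a homogeneous polynomial first integral $F$ of weight $k$, it follows that $F(x)(z-z_0)^k$ is holomorphic. Since $F(x)$ is a nonzero constant on a generic orbit, $k$ is an integer.

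Conversely, let all the $k_\ell$ be integers. The functions $(y_1,c)$ are local coordinates at $\xi$. So (9) shows that $y$ is holomorphic in $\eta$, and that $z-z_0$ is a local coordinate in the $\eta$-disc. Hence the $x_j^s$ and the $x_j'/x_j$ are meromorphic functions of $z$ near every point of the completed curve. They generate the function field of a curve on which $dz$ is defined and has neither zeros nor poles. That curve has genus one and is uniformized by $z$. □

COROLLARY 1 (Lattice representation). *Let the urn be elliptic, with $sa_j$ dividing $b_j$ for all $j$. For generic $u$ and $n\ge2$,*

$$\mathbb E\,u^{X_n}=-\frac{n!}{t_0(t_0+s)\cdots(t_0+(n-1)s)}\sum_\omega\operatorname*{Res}_{z=\omega}\frac{H_b(z;u,\mathbf 1)}{z^{n+1}},$$

*where $\omega$ runs over finitely many cosets of a lattice, and each pole has order $t_0/s$.*

PROOF. By Theorem 3 and its proof, $R$ is nonsingular and $H_b$ is elliptic, with poles of the stated order. Apply Cauchy's formula on growing parallelograms that stay away from the poles. □

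3.2. *The thirty-six urns.* We describe an urn by its system $x_i'=x^{A_i}$, omitting constant factors. The matrix is recovered by solving $(A-I)p=\mathbf 1$ and setting $R=s(A-I)\operatorname{diag}(p)$, where $s$ clears denominators.

A *block* is an acyclic monomial system with $\dot x=1$, together with a monomial called its *output*. To *join* two blocks on disjoint sets of colors, multiply each derivative in either block by the output of the other. The table lists blocks by their outputs, with the remaining equations in parentheses. The parameters $\kappa$ and $\sigma$ are explained in the proof.

| Family | $\kappa$ | $\sigma$ | Blocks |
|---|---|---|---|
| $B_2$ | 2 | any | $x$ |
| $B_3$ | 3 | 1 or 2 | $x^2$; $xy\ (\dot y=1)$; $y\ (\dot y=x)$ |
| $B_3'$ | 3 | 2/3 | $x^2$ |
| $B_4$ | 4 | 1 | $x^3$; $xy\ (\dot y=x)$; $x^2y\ (\dot y=1)$; $y\ (\dot y=x^2)$; $xyv\ (\dot y=\dot v=1)$; $yv\ (\dot y=1,\ \dot v=x)$; $v\ (\dot y=1,\ \dot v=xy)$; $v\ (\dot y=x,\ \dot v=y)$ |
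| $B_4'$ | 4 | 1/2 | $x^3$; $xy\ (\dot y=x)$ |
| $B_6$ | 6 | 1/2 | $x^5$; $x^3y\ (\dot y=x)$; $xy^2\ (\dot y=x)$; $xy\ (\dot y=x^3)$; $xyv\ (\dot y=\dot v=x)$; $xv\ (\dot y=x,\ \dot v=xy)$ |
| $B_6'$ | 6 | 1/3 | $x^5$; $x^2y\ (\dot y=x^2)$ |

THEOREM 4. *Up to relabeling the colors and multiplying $R$ by a constant, exactly 36 irreducible balanced urns with subtraction are elliptic. They are:*

(a) *the $3+8+6+6+2+3=28$ joins of types*

$$B_2B_3,\quad B_2B_4,\quad B_2B_6,\quad B_3B_3,\quad B_3'B_6',\quad B_4'B_4';$$

(b) *the five systems $x_i'=\prod_{j\ne i}x_j^{n_j-1}$, where $(n_j)$ is one of*

$$(2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6),\quad(2,2,2,2);$$

(c) *the three systems with $x'=yt$, $y'=xt$ and, respectively,*

$$t'=x^3y;\qquad t'=xv,\ v'=xt;\qquad t'=xyv,\ v'=xyt.$$

*Six of them have two colors, seventeen have three and thirteen have four.*

The six urns of Flajolet, Gabarró and Pekari are the joins of two one-color blocks. Two further members of the list are

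$$\begin{pmatrix}-3&4&5\\3&-2&5\\3&4&-1\end{pmatrix},\qquad\begin{pmatrix}-3&1&0&4\\3&-1&0&0\\3&1&-2&0\\3&1&2&-4\end{pmatrix}.$$

PROOF OF THEOREM 4. Consider an irreducible elliptic urn. Unless stated otherwise, arrows now refer to $A$, with $l\to m$ when $A_{ml}>0$. A module $S$ has its own time $\tau_S$, given by $d\tau_S=x^{A_i|V\setminus S}dz$ for $i\in S$. Its weight is

$$\sigma_S=p_i-\sum_{j\in S}A_{ij}p_j.$$

If $S$ is acyclic, taking for $i$ a source gives $\sigma_S>0$. If $S$ has a cycle, summing around it gives $\sigma_S\le0$.

Let $S,T$ be a split. The output $m_S$ of $S$ is the monomial $x^{A_j|S}$, $j\in T$. By irreducibility, each color of $S$ has a path inside $S$ to a variable of $m_S$. Equation (4) reads $d\varphi=m_Sd\tau_S=m_Td\tau_T=m_Sm_T\,dz$. The weight $k$ of $\varphi$ is a positive integer by Theorem 3, and

$$\sigma_S+\sigma_T=k-1.\tag{10}$$

Suppose $S$ is acyclic. Each color $y\in S$ is a polynomial in $\tau_S$ of degree $d_y=p_y/\sigma_S$, and $\varphi$ is a polynomial of degree $\kappa_S=k/\sigma_S>d_y$. In particular $\sigma_S\le k/2$. Fix a source $x$. The constant of integration of each other color $y$ is a first integral of weight $p_y$. Hence

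$$d_y\sigma_S\in\mathbb Z\qquad(y\in S,\ y\ne x).\tag{11}$$

*Case 1: some split has $\sigma_S,\sigma_T>0$.* Then (10) becomes $1/\kappa_S+1/\kappa_T+1/k=1$. So $(\kappa_S,\kappa_T;k)$ is, up to exchanging $S$ and $T$, one of

$$(2,3;6),\quad(2,4;4),\quad(2,6;3),\quad(3,3;3),\quad(3,6;2),\quad(4,4;2).$$

The output of a block has degree $\kappa-1$, and the derivative of $y$ has degree $d_y-1$. Condition (11) is void when $\sigma$ is an integer. It says that all $d_y$ with $y\ne x$ are even when $\sigma=1/2$, and multiples of 3 when $\sigma=1/3$ or $2/3$. Factoring the output into colors of the permitted degrees, and then factoring their derivatives, gives the table. We obtain (a).

*Case 2: some split has $\sigma_T=0$.* By (10), either $k=1$ and $\sigma_S=0$, or $k=2$ and $S$ is a single color $t$ with output $t$.

Along any cycle of $T$ the weights must be equal, and each $\tau_T$-derivative is just the preceding variable. By Lemmas 2 and 4, the cycle has length two: $\dot x=y$, $\dot y=x$. Its common weight $p$ satisfies $2p\in\mathbb Z$, because of the first integral $x^2-y^2$.

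By $(\star)$, every other row of $A$ restricts on $\{x,y\}$ to a monomial $x^iy^j$ with $i$ or $j$ odd. So $T$ has no second cycle. Each further color $v\in T$ is then a primitive over the preceding ones, and gives a first integral of weight $p_v$ by $(\star)$ and Lemma 1. Hence $p_v$ is an integer. The output $m_T$ has weight $k$ and contains $x$ or $y$.

If $k=1$, then $T=\{x,y\}$ and, up to symmetry, its output is $x$ (with $p=1$) or $xy$ (with $p=1/2$). The same holds for $S$. The three pairings give the last two systems of (c) and the system $(2,2,2,2)$.

If $k=2$ and $T=\{x,y\}$, the output is $x$, $xy$ or $x^3y$. In the first case the split $\{y,t\},\{x\}$ falls under Case 1. The other two give $(2,2,2)$ and the first system of (c).

If $k=2$ and $T$ is larger, then $T=\{x,y,v\}$ and $m_T=mv$, where $m$ and $\dot v$ are monomials of weight 1 in $x,y$. When $\dot v=m$, the split $\{x,y\},\{t,v\}$ has $k=1$ and has been treated. There remains $m=x$, $\dot v=y$. Then $v-x$ is constant, and $\varphi=\int xv\,d\tau_T$ contains a term linear in $\tau_T$, while $x$ is a combination of two exponentials. This is not algebraic.

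*Case 3: every split has a side of negative weight.* If $\sigma_T<0$, then $S$ is acyclic and $k-1<\sigma_S\le k/2$. So $k=1$, and (11) forces $S$ to be a single color.

Let $\Lambda$ be the set of colors $t$ whose column in $N$ has a constant off-diagonal value $n_t$, with $n_tp_t=1$. We have shown that every split of $V$ has a side $\{t\}$ with $t\in\Lambda$. The complement $W=V\setminus\Lambda$ is a module. For $t\in\Lambda$, the function $x_t^{n_t}$ has weight 1 and is, up to a factor, a primitive of $x^{N_t|W}\theta_W$.

Suppose $|W|\ge2$. Take a split $W_1,W_2$ of $W$, with function $\varphi$ of integer weight at least 1. By $(\star)$, the row $N_t|W$ is polynomial over some $i$, say $i\in W_1$. If $n_{tl}\ne n_{il}$ for some $l\in W_2$, then (5) shows that $x_t^{n_t}$ has greater weight than $Y_l$. By (6), the weight of $Y_l$ is at least that of $\varphi$. This is impossible, so row $t$ agrees on $W_2$ with the rows of $W_1$.

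Attach each $t\in\Lambda$ to the side that contains its color $i$. This yields a split of $V$ in which both sides meet $W$, a contradiction.

If $W=\{j\}$, then $x_j^{n_{tj}}$ has weight 1 for every $t\in\Lambda$, so that $j\in\Lambda$. Hence $W$ is empty and all columns are constant. Balance gives $\sum_j(1-1/n_j)=2$, and irreducibility gives $n_j\ge2$. The solutions are the last four tuples of (b).

*Converse and count.* The joins in (a) are exact, since in an acyclic block every row is polynomial over a source. Their first integrals have the integer weights $k$ and $d_y\sigma$. The systems in (b) are exact because their columns are constant. Their first integrals have weight 2 for $(2,2,2)$ and weight 1 otherwise. The systems in (c) are exact for the splits of Case 2, with weights $(1,2)$, $(1,2,2)$ and $(1,1,2)$. Theorem 3 shows that all are elliptic.

In a join, the two-cycles form a complete bipartite graph between the variables of $m_S$ and those of $m_T$. Moreover, $S$ consists exactly of the colors whose derivative contains every variable of $m_T$, since $m_T$ contains a sink of $T$. The two blocks can thus be recovered, and the 28 joins are distinct. In (b) and (c), the graph of two-cycles contains a triangle or is a path with three edges. So these eight systems, which are clearly distinct, are not joins.

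Finally, (a) contains 6, 12 and 10 urns with two, three and four colors. Families (b) and (c) add five urns with three colors and three with four. □

**4. Discussion.** Three remarks delimit these results.

1. By Theorem 3, an Abelian balanced urn with subtraction has a nonsingular matrix. For a singular matrix, forgetting the numbers of draws and fixing the initial composition can produce further elliptic functions, which we have not classified. For instance, the urn with rows $(-1,2,0,0)$, $(2,-2,1,0)$, $(0,0,-1,2)$, $(1,0,2,-2)$ is singular. Yet for $b=(1,0,1,0)$ and $w=\mathbf 1$, its generating function satisfies $H''=6H^2+\text{constant}$.

2. Theorem 2 characterizes solutions of type (1), not all solutions by quadrature. Theorem 1 provides solvable urns that are not Abelian. The linear cyclic systems of Lemma 4 are solvable without being separable. A classification of all urns solvable by quadrature remains open.

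3. Extremality enters through the inequality $e_{ml}>-1$, which makes the integrals of Section 2 convergent and positive, and through the positivity of the weights. Without it, the three-variable classification of Moulin Ollagnier already contains sporadic cases, and a different description should be expected.
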